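\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\xd}{x^\dagger}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf Sharp variational source conditions and convergence rates in $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact convergence rate that a conditional stability estimate in a dual norm guarantees for Tikhonov regularization with $L^p$-penalties. First, we verify a variational source condition (VSC) without the Littlewood--Paley and regularity hypotheses of Chen and Yousept, and with a smaller index function. For non-atomic measures and compact embeddings, the resulting rate is optimal for every individual solution. We then compute this rate when the solution itself has Besov regularity of order $s$ and the ill-posedness has order $a$, for all $1<p<\infty$ and $s,a>0$ and in every dimension. Unless $p$ is an even integer, zeros of the solution cause a saturation governed by the index $1+1/p$. For $p\neq2$, the sharp rate is always slower than $\delta^{s/(s+a)}$. The results are applied to an inverse elliptic problem with measure data.
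\end{abstract}

\section{Introduction}

This paper deals with the stable solution of the equation
\begin{equation}\label{op}
T(x)=y,
\end{equation}
where $T$ is a weakly sequentially continuous map from a closed convex set $D(T)\subset L^p(\Omega,\mu)$ into a Banach space $Y$. Here $1<p<\infty$, and $\mu$ is $\sigma$-finite. Given data with $\|y-y^\delta\|_Y\le\delta$, the true solution $\xd$ is approximated by a minimizer $x_\alpha^\delta$ of
\begin{equation}\label{Tik}
\min_{x\in D(T)}\ \frac1\ell\|T(x)-y^\delta\|_Y^\ell+\frac\alpha{\hat p}\|x-x^*\|_p^{\hat p},
\end{equation}
with $\alpha>0$, $\ell>1$, $\hat p:=\max\{p,2\}$ and an initial guess $x^*$. We write $q:=p/(p-1)$ and $z:=\xd-x^*$.

Convergence rates for \eqref{Tik} are commonly derived from a \emph{variational source condition} (VSC), a notion due to Hofmann et al.\ \cite{HKPS}; see also \cite{HM}. For linear equations, VSC are known to be necessary for certain rates in Hilbert spaces \cite{HW}, in a Bregman distance \cite{Fl18}, and in the image space \cite{Mi}. For wavelet Besov penalties, order optimal rates were obtained by Weidling, Sprung and Hohage \cite{WSH} and by Miller \cite{Mi}. In that setting the duality map acts on wavelet coefficients. The duality map of $L^p$ acts on function values, and it interacts with smoothness quite differently. The oversmoothing theory \cite{CHY,MH} concerns solutions with infinite penalty and measures the error in a norm weaker than the penalty.

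The work closest to ours is that of Chen and Yousept \cite[Theorem 3.3]{CY}. They assume that $L^q$ has a Littlewood--Paley decomposition, with associated Triebel--Lizorkin-type scale $F_q^\theta$, and that
\[
\|x-\xd\|_{(F^\theta_q)^*}\lesssim\Psi_0(\|T(x)-T(\xd)\|_Y)\quad\forall x\in D(T),\qquad |z|^{p-2}z\in F_q^{\vartheta\theta}
\]
for a concave index function $\Psi_0$ and some $0<\vartheta\le1$. From this they deduce a VSC and the rate
\begin{equation}\label{CYrate}
\|x_\alpha^\delta-\xd\|_p^{\hat p}=O\Big(\Psi_0(\delta)^{\frac{\hat q\vartheta}{1+(\hat q-1)\vartheta}}\Big),\qquad \hat q:=\min\{q,2\}.
\end{equation}
This leaves open which rate the stability estimate really guarantees for a given $\xd$, and what follows from regularity of $z$ rather than of $|z|^{p-2}z$. Partial answers to the second question, based on superposition operators, are given in \cite[Remark 4.7]{CY}.

We answer both questions. In Theorem \ref{main}, $F^\theta_q$ is replaced by any Banach space $E$ densely embedded in $L^q$, and no decomposition or regularity is assumed. The index function is a nonlinear $K$-functional of $z$. If $\mu$ is non-atomic and the embedding is compact, the resulting $L^p$-rate is optimal for \emph{every} $z\ne0$, whatever parameter choice is used. Under the hypotheses of \cite{CY} with $\vartheta<1$, it is always of smaller order than \eqref{CYrate} (Corollary \ref{corCY}).

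In Theorem \ref{besov} we compute the rate for $z\in B^s_{p,\infty}(\Omega)$ and spaces $E$ of smoothness $a$, such as $H^a_q(\Omega)$. Apart from explicit logarithms in borderline cases, the sharp result is
\begin{equation}\label{gamma}
\|x_\alpha^\delta-\xd\|_p^{\hat p}=O(\Psi_0(\delta)^\gamma),\qquad
\gamma:=\min\Big\{1,\ \frac{2s}{s+a},\ \frac{p\sigma}{\sigma+a}\Big\},
\end{equation}
where $\sigma:=s$ if $p$ is an even integer and $\sigma:=\min\{s,1+1/p\}$ otherwise. For instance, if $s<\min\{1,a\}$ and $p\ne2$, the exponent of $\Psi_0(\delta)$ in the bound for $\|x_\alpha^\delta-\xd\|_p$ increases
\begin{equation}\label{gain}
\text{from at most}\quad\frac{s}{s+(\max\{p,q\}-1)a}\quad\text{to}\quad\min\Big\{\frac p2,\frac2p\Big\}\frac s{s+a}.
\end{equation}
If $\gamma<1$ and $s\neq1+1/p$, then \eqref{gamma} with $\Psi_0(\delta)\cong\delta$ is attained even by a linear operator for which $\|Th\|_Y$ is equivalent to $\|h\|_{E^*}$.

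Several of our tools come from elsewhere. Describing index functions by convex duality is part of the theory of approximate source conditions \cite{BHK,Fl12,HKM}. The equivalences in Lemma \ref{gap} are familiar from the $p$-Laplacian \cite{BL,DE}. The threshold $1+1/p$ was found for the map $u\mapsto|u|$ by Bourdaud and Meyer \cite{BM} and by Oswald \cite{Os}. For powers of $|u|$, and for the use of $p$-variation in superposition problems, see \cite{BLS,Ka}. The additional ingredients here are a weighted difference estimate for the duality map, a smoothing on two scales, and the constructions for the lower bounds.

\section{Preliminaries}

All function spaces are real unless stated otherwise, and $\la h,w\ra:=\int hw\,d\mu$. We write $A\lesssim B$ if $A\le CB$ with a constant independent of the varying quantities, and $A\cong B$ if also $B\lesssim A$. An index function is a continuous, strictly increasing function on $[0,\infty)$ vanishing at $0$. We put $\varphi(r):=|r|^{p-1}\operatorname{sgn}r$ and $s_0:=1+1/p$.

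\subsection{The gap in Young's inequality}

For $u,v\in L^p$ and $w\in L^q$, let
\[
G(u,w):=\frac1p\|u\|_p^p+\frac1q\|w\|_q^q-\la u,w\ra\ge0,\qquad \D(u,v):=G(u,\varphi(v)).
\]
Thus $\D$ is the Bregman distance of $\frac1p\|\cdot\|_p^p$.

\begin{Lemma}[cf.\ \cite{BL,DE}]\label{gap}
With constants depending only on $p$,
\begin{gather}
\D(u,v)\cong\int(|u|+|v|)^{p-2}|u-v|^2d\mu,\label{g1}\\
G(u,w)\cong\int(|\varphi(u)|+|w|)^{q-2}|\varphi(u)-w|^2d\mu,\label{g2}\\
\D(u,v)\lesssim G(u,w)+G(v,w),\qquad G(v,w)\lesssim\D(u,v)+G(u,w).\label{g3}
\end{gather}
Moreover, with $N:=\|u\|_p+\|v\|_p>0$ and $\check p:=\min\{p,2\}$,
\begin{gather}
N^{p-\hat p}\|u-v\|_p^{\hat p}\lesssim\D(u,v)\lesssim N^{p-\check p}\|u-v\|_p^{\check p},\label{g4}\\
G(u,w)\lesssim(\|\varphi(u)\|_q+\|w\|_q)^{q-\hat q}\|\varphi(u)-w\|_q^{\hat q}.\label{g5}
\end{gather}
\end{Lemma}

\begin{proof}
Let $V(r):=|r|^{p/2}\operatorname{sgn}r$. Consider four functions of $(u,v)\in\R^2$: the integrand defining $\D(u,v)$, the integrands in \eqref{g1} and \eqref{g2} with $w=\varphi(v)$, and $|V(u)-V(v)|^2$. All are $p$-homogeneous. On the unit circle they are continuous, positive for $u\ne v$, and vanish exactly to second order where $u=v$. Hence they are equivalent. This gives \eqref{g1} and \eqref{g2}. It also gives $\D(u,v)\cong\|V(u)-V(v)\|_2^2$, and so \eqref{g3}. Finally, \eqref{g4} and \eqref{g5} follow from \eqref{g1} and \eqref{g2} by H\"older's inequality and $|u-v|\le|u|+|v|$.
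\end{proof}

\subsection{Besov spaces}

We use standard facts from \cite[Chapter 5]{BS} and \cite{RS}. Fix a large integer $k$, and let $\Delta_y^k$ be the $k$-th forward difference with step $y$. For $1<\varrho<\infty$, $f\in L^\varrho(\R^n)$ and $0<t\le1$, one has
\begin{equation}\label{mod}
\omega_\varrho(f,t):=\sup_{|y|\le t}\|\Delta_y^kf\|_\varrho+t^k\|f\|_\varrho
\cong\inf_{g\in W^k_\varrho}\big(\|f-g\|_\varrho+t^k\|g\|_{W^k_\varrho}\big).
\end{equation}
For $0<\lambda<k$ we use the norms
\[
\|f\|_{B^\lambda_{\varrho,1}}:=\int_0^1r^{-\lambda}\omega_\varrho(f,r)\frac{dr}r,\qquad
\|f\|_{B^\lambda_{\varrho,\infty}}:=\sup_{0<r\le1}r^{-\lambda}\omega_\varrho(f,r).
\]
Different values of $k>\lambda$ give equivalent norms. Spaces on an open set $\Omega\subset\R^n$ are defined by restriction, and $B^\lambda_{\varrho,1}\hookrightarrow H^\lambda_\varrho\hookrightarrow B^\lambda_{\varrho,\infty}$.

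Let $\psi_0$ be a smooth probability density supported in the unit ball, and put
\begin{equation}\label{St}
S_tf:=f-(-1)^k\int\Delta_{ty}^kf\,\psi_0(y)\,dy.
\end{equation}
This is the convolution of $f$ with the $L^1$-normalized dilate of a fixed test function. By \eqref{mod}, for $0<t\le1/2$ and $0<r\le1$,
\begin{gather}
\|f-S_tf\|_\varrho+t^k\|S_tf\|_{W^k_\varrho}\lesssim\omega_\varrho(f,t),\qquad
\omega_\varrho(S_tf,r)\lesssim\omega_\varrho(f,r),\label{S1}\\
\|S_tf\|_{B^\lambda_{\varrho,1}}\lesssim\int_t^1r^{-\lambda}\omega_\varrho(f,r)\frac{dr}r.\label{S2}
\end{gather}
For \eqref{S2}, note that \eqref{S1} implies $\omega_\varrho(S_tf,r)\lesssim(r/t)^k\omega_\varrho(f,t)$.

\subsection{Functions of bounded $p$-variation}

For $g:\R\to\R$, let $\Var_p(g)$ be the supremum of $(\sum_i|g(\xi_{i+1})-g(\xi_i)|^p)^{1/p}$ over all finite increasing sequences $(\xi_i)$. The next lemma is a directional form of Peetre's embedding theorem (cf.\ \cite{BLS}).

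\begin{Lemma}\label{peetre}
Let $u\in\bigcap_mW^m_p(\R^n)$ and let $e$ be a unit vector. For $\xi'\in e^\perp$, put $u_{\xi'}(r):=u(\xi'+re)$. Then
\[
\Big(\int_{e^\perp}\Var_p(u_{\xi'}')^p\,d\xi'\Big)^{1/p}\lesssim\|u\|_{B^{s_0}_{p,1}}.
\]
\end{Lemma}

\begin{proof}
Let $g\in W^1_p(\R)$ and $\tau>0$. The $p$-th power of the increment of $g$ over an interval $I$ is at most $C\int_I(\tau^{-1}|g|^p+\tau^{p-1}|g'|^p)$. For $|I|\le\tau$ this is H\"older's inequality. For $|I|>\tau$ it follows from the Sobolev inequality on subintervals of length $\tau$. Hence
$\Var_p(g)\lesssim\tau^{-1/p}\|g\|_p+\tau^{1-1/p}\|g'\|_p$.

Let $u=\sum_{i\ge0}u_i$ be the dyadic Fourier decomposition. Apply this bound with $\tau=2^{-i}$ to $\partial_eu_i$ on each line. By the inequalities of Minkowski and Bernstein, the quantity to be estimated is at most $C\sum_i2^{is_0}\|u_i\|_p\cong\|u\|_{B^{s_0}_{p,1}}$.
\end{proof}

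\section{Optimal VSC in $L^p(\Omega,\mu)$}

We look for $\beta>0$ and a concave index function $\Psi$ such that
\begin{equation}\label{VSC}
\frac\beta{\hat p}\|x-\xd\|_p^{\hat p}\le\frac1{\hat p}\|x-x^*\|_p^{\hat p}-\frac1{\hat p}\|\xd-x^*\|_p^{\hat p}+\Psi(\|T(x)-T(\xd)\|_Y)
\end{equation}
for all $x\in D(T)$. In \cite{CY}, this VSC is deduced from a stronger inequality in which the Bregman distance is replaced by a power of the norm. We verify \eqref{VSC} directly, since that replacement loses information.

As is well known \cite{HM}, \eqref{VSC} implies
\begin{equation}\label{rate}
\frac\beta{\hat p}\|x^\delta_{\alpha(\delta)}-\xd\|_p^{\hat p}\le2\Psi(\delta)\qquad\text{for }\alpha(\delta):=\delta^\ell/\Psi(\delta).
\end{equation}
Indeed, let the residual of the minimizer be $r\delta$. Comparison with $\xd$ and concavity bound the left-hand side by $\Psi(\delta)\big((1-r^\ell)/\ell+1+r\big)\le2\Psi(\delta)$.

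From now on we exclude the trivial case $z=0$. Our only structural assumption is the following.
\begin{enumerate}
\item[\bf(H)] $E$ is a Banach space, continuously and densely embedded in $L^q(\Omega,\mu)$.
\end{enumerate}
Then $L^p\hookrightarrow E^*$. We define
\[
K_z(\eps):=\inf_{w\in E}\big(G(z,w)+\eps\|w\|_E\big),\qquad d(h):=\frac1p\|z\|_p^p-\frac1p\|z+h\|_p^p.
\]
The functional $d$ is concave and satisfies
\begin{equation}\label{id}
d(h)=G(z,w)-\la h,w\ra-G(z+h,w)\le G(z,w)-\la h,w\ra\qquad\forall w\in L^q.
\end{equation}
In particular,
\begin{equation}\label{id2}
d(h)=-\la h,\varphi(z)\ra-\D(z+h,z)\le\|z\|_p^{p-1}\|h\|_p.
\end{equation}
The continuous convex functional $G(z,\cdot)$ on $L^q$ has the conjugate $-d$. Hence Fenchel--Rockafellar duality gives
\begin{equation}\label{dual}
K_z(\eps)=\max\{d(h)\mid h\in L^p,\ \|h\|_{E^*}\le\eps\}.
\end{equation}
The function $K_z$ is concave and nondecreasing. It tends to $0$ as $\eps\to0$ by density, and it is positive for $\eps>0$ by \eqref{dual}. In particular, $K_z(\eps)\gtrsim\eps$ for $\eps\le1$.

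\begin{Theorem}\label{main}
Assume {\bf(H)}, let $z=\xd-x^*\ne0$, and let $\Psi_0$ be a concave index function.
\begin{enumerate}
\item[\rm(i)] Suppose that
\begin{equation}\label{stab}
\|x-\xd\|_{E^*}\le\Psi_0(\|T(x)-T(\xd)\|_Y)\qquad\forall x\in D(T).
\end{equation}
Then VSC \eqref{VSC} holds with some $\beta=\beta(p)>0$ and
\[
\Psi(\delta):=2\|z\|_p^{\hat p-p}K_z(\Psi_0(\delta))+\Psi_0(\delta).
\]
Consequently, $\|x^\delta_{\alpha(\delta)}-\xd\|_p^{\hat p}=O\big(K_z(\Psi_0(\delta))\big)$ as $\delta\to0$.
\item[\rm(ii)] Let $\mu$ be non-atomic and let $E\hookrightarrow L^q$ be compact. Then there is an injective, weakly sequentially continuous operator $T$ with closed convex domain which satisfies \eqref{stab} and has the following property. For every small $\delta>0$, there is $y^\delta$ with $\|y^\delta-T(\xd)\|_Y\le\delta$ such that all minimizers of \eqref{Tik} obey
\[
\|x_\alpha^\delta-\xd\|_p^{\hat p}\ge c\,K_z(\Psi_0(\delta))\qquad\forall\alpha>0,
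\]
where $c>0$ is independent of $\delta$ and $\alpha$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The summand $\Psi_0$ only serves to make $\Psi$ strictly increasing. In (ii), one operator works for all small noise levels, and the data do not depend on $\alpha$. The lower bound therefore applies to every parameter choice, even one that uses $\xd$. By \eqref{rate}, it also shows that \eqref{stab} implies no VSC with an index function of smaller order.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $h:=x-\xd$. By \eqref{g3} and \eqref{id}, there is $c=c(p)>0$ such that, for all $w\in E$,
\[
c\,\D(z+h,z)\le G(z+h,w)+G(z,w)\le-d(h)+2G(z,w)+\|h\|_{E^*}\|w\|_E.
\]
Hence
\begin{equation}\label{breg}
c\,\D(z+h,z)\le-d(h)+2K_z(\|h\|_{E^*}).
\end{equation}
For $p\ge2$, the claim follows from \eqref{g4} and \eqref{stab}.

Let $p<2$, $A:=\|z+h\|_p$ and $B:=\|z\|_p$. If $A>2B$, then $\|h\|_p^2\le(A+B)^2\le3(A^2-B^2)$, which suffices. If $A\le2B$, then $\|h\|_p^2\lesssim B^{2-p}\D(z+h,z)$ by \eqref{g4}. We multiply \eqref{breg} by $B^{2-p}$ and use
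\[
-B^{2-p}d(h)=\int_B^AB^{2-p}r^{p-1}dr\le\int_B^Ar\,dr=\tfrac12(A^2-B^2),
\]
which holds both for $A\ge B$ and for $A\le B$.

(ii) \emph{Step 1.} We claim that for every $\eps>0$ there is $h\in L^p$ with
\begin{equation}\label{bad}
\|h\|_{E^*}\le\eps,\qquad d(h)\ge\tfrac14K_z(\eps),\qquad\|h\|_p^{\hat p}\gtrsim K_z(\eps).
\end{equation}
Let $\tau>0$. If $p\ge2$, put $g_m:=\tau\mu(A_m)^{-1/p}1_{A_m}$, where $0<\mu(A_m)\to0$. If $p<2$, put $g_m:=\tau r_mz/\|z\|_p$, where $(r_m)$ is a Rademacher sequence for the non-atomic probability measure $\|z\|_p^{-p}|z|^pd\mu$. In both cases $\|g_m\|_p=\tau$ and $g_m\rightharpoonup0$ in $L^p$. By compactness, $\|g_m\|_{E^*}\to0$.

By \eqref{g1}, $\D(z\pm g_m,z)$ is bounded by a multiple of $\tau^p+\int_{A_m}|z|^pd\mu$ in the first case, and of $\tau^2\|z\|_p^{p-2}$ in the second. Thus \eqref{id2} gives $d(\pm g_m)\ge-C\tau^{\hat p}-o(1)$. Choose $\tau$ with $C\tau^{\hat p}=K_z(\eps)/4$. For large $m$, the function $g:=g_m$ then satisfies $\|g\|_{E^*}\le\eps$ and $d(\pm g)\ge-K_z(\eps)/2$.

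Let $\bar h$ be a maximizer in \eqref{dual}. By concavity of $d$, both functions $(\bar h\pm g)/2$ have the first two properties in \eqref{bad}. One of them has norm at least $\tau/2$, which proves the claim.

\emph{Step 2: the operator.} For $m\ge m_0$, with $m_0$ large, choose $\eps_m,\delta_m\downarrow0$ such that $K_z(\eps_m)=2^{-m}$ and $\Psi_0(\delta_m)=\eps_m$. Step 1 provides $c_1>0$ and functions $h_m$ with
\[
\|h_m\|_{E^*}\le\eps_m,\qquad d(h_m)\ge2^{-m-2},\qquad\|h_m\|_p>c_12^{-m/\hat p}.
\]
Since $E$ is dense in $L^q$, the $L^p$-norm is lower semicontinuous with respect to the $E^*$-norm. So there is a strictly decreasing sequence $\eta_i\in(0,\eps_i]$ such that
\begin{equation}\label{lsc}
m\le i,\quad\|h-h_m\|_{E^*}<\eta_i\quad\Longrightarrow\quad\|h\|_p>c_12^{-m/\hat p}.
\end{equation}
Let $\Theta:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\Theta(0)=0$ and $\Theta(\eta_{m+5})=3\delta_m$. Let $Y:=E^*\times\R$ with the sum norm, let $D(T):=\{\xd+h\mid h\in L^p,\ \|h\|_{E^*}\le\eps_{m_0}\}$, and define $T(\xd):=0$ and
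\[
T(\xd+h):=\Big(\Psi_0^{-1}(\|h\|_{E^*})\frac h{\|h\|_{E^*}},\ \Theta\big(\inf_m\|h-h_m\|_{E^*}\big)\Big),\qquad h\ne0.
\]
This operator is injective and satisfies \eqref{stab}. It is continuous for the $E^*$-norm, and hence weakly sequentially continuous by compactness. Moreover, $T(\xd+h_m)$ has norm at most $\delta_m$ and second component $0$.

\emph{Step 3: the minimizers.} Let $\delta_i\le\delta<\delta_{i-1}$, so that $K_z(\Psi_0(\delta))\le2^{1-i}$. Put $y^\delta:=T(\xd+h_i)$, and let $\xd+h$ minimize \eqref{Tik} for some $\alpha>0$. Since $\xd+h_i$ has residual zero, $d(h)\ge d(h_i)\ge2^{-i-2}$.

If $d(h)>2^{-m_0-2}$, then $\|h\|_p\gtrsim1$ by \eqref{id2}, and we are done. Otherwise, $2^{-l-3}<d(h)\le2^{-l-2}$ for some $l$ with $m_0\le l\le i$. The penalty of $\xd+h_l$ is then at most that of $\xd+h$, so minimality yields
\[
\|T(\xd+h)-y^\delta\|_Y\le\|T(\xd+h_l)-y^\delta\|_Y\le2\delta_l.
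\]
By the choice of $\Theta$, there is $m$ with $\|h-h_m\|_{E^*}<\eta_{l+5}$. If $m\ge l+5$, then $d(h)\le K_z(2\eps_{l+5})\le2^{-l-4}$, a contradiction. Hence $m<l+5$, and \eqref{lsc} gives $\|h\|_p^{\hat p}\ge c_1^{\hat p}2^{-i-5}$.
\end{proof}

We now compare this with \cite{CY}. There, $(P_i)_{i\ge0}$ are uniformly bounded operators on the complex space $L^q$ with $\sum_iP_if=f$ and $P_iP_m=0$ for $|i-m|\ge2$, and $\|f\|_{F_q^\theta}=\|(\sum_i4^{i\theta}|P_if|^2)^{1/2}\|_q$. The space $E=\operatorname{Re}F_q^\theta$ with the quotient norm satisfies {\bf(H)}, and the norms of $E^*$ and $(F^\theta_q)^*$ agree on real functions.

\begin{Corollary}\label{corCY}
Assume {\bf(H)}. If $\varphi(z)\in E$, then $K_z(\eps)=O(\eps)$. If $\varphi(z)$ belongs to the real interpolation space $(L^q,E)_{\vartheta,\infty}$ with $0<\vartheta<1$, then
\begin{equation}\label{interp}
K_z(\eps)=O\big(\eps^{\frac{\hat q\vartheta}{1+(\hat q-1)\vartheta}}\big)\qquad\text{as }\eps\to0.
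\end{equation}
If $E=\operatorname{Re}F_q^\theta$ and $\varphi(z)\in F_q^{\vartheta\theta}$, then \eqref{interp} holds with $o$ in place of $O$.
\end{Corollary}

\begin{proof}
Put $f:=\varphi(z)$. For the first claim take $w=f$. For the second, choose $w_t$ with $\|f-w_t\|_q+t\|w_t\|_E=O(t^\vartheta)$. By \eqref{g5}, $K_z(\eps)=O(t^{\hat q\vartheta}+\eps t^{\vartheta-1})$, and we take $t^{1+(\hat q-1)\vartheta}=\eps$.

In the last claim we may assume $\theta>0$, since the first claim covers $\theta=0$. Dominated convergence gives $\|P_if\|_q=o(2^{-i\vartheta\theta})$, and almost orthogonality gives $\|P_if\|_{F_q^\theta}\lesssim2^{i\theta}\|P_if\|_q$. Hence $w_t:=\operatorname{Re}\sum_{2^{i\theta}\le1/t}P_if$ satisfies $\|f-w_t\|_q+t\|w_t\|_E=o(t^\vartheta)$, and we conclude as before.
\end{proof}

\section{VSC under Besov regularity of the true solution}

In this section, $\Omega\subset\R^n$ is a nonempty bounded open set with the Lebesgue measure, $a,s>0$, and $E$ is a Banach space with
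\begin{equation}\label{E}
B^a_{q,1}(\Omega)\hookrightarrow E\hookrightarrow B^a_{q,\infty}(\Omega).
\end{equation}
The main example is $E=H^a_q(\Omega)$. Both parts of Theorem \ref{main} apply in this setting.

Let $\sigma$ and $\gamma$ be as in \eqref{gamma}. Put $\nu:=1$ if $s=s_0$ and $p$ is not an even integer, and $\nu:=0$ otherwise. With $a_1:=s$, $a_2:=(p-1)\sigma$ and $L:=\log(1/\eps)$, define
\[
\Phi_1(\eps):=\begin{cases}\eps^{\frac{2s}{s+a}},&a>a_1,\\ \eps L,&a=a_1,\\ \eps,&a<a_1,\end{cases}
\qquad
\Phi_2(\eps):=\begin{cases}(\eps^\sigma L^{\nu a})^{\frac p{\sigma+a}},&a>a_2,\\ \eps L^{1+\nu(p-1)},&a=a_2,\\ \eps,&a<a_2,\end{cases}
\]
and $\Phi:=\Phi_1+\Phi_2$. Then $\Phi(\eps)\cong\eps^\gamma$ if $\nu=0$ and $a\ne\min\{a_1,a_2\}$. In the other cases this holds up to a power of $L$.

\begin{Theorem}\label{besov}
Let $1<p<\infty$ and $a,s>0$, and assume \eqref{E}.
\begin{enumerate}
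\item[\rm(i)] For small $\eps$ we have $K_z(\eps)\lesssim\Phi(\eps)$, uniformly for $z$ in bounded subsets of $B^s_{p,\infty}(\Omega)$. Hence, if $\xd-x^*\in B^s_{p,\infty}(\Omega)$ and \eqref{stab} holds, then VSC \eqref{VSC} holds with $\Psi(\delta)=O(\Phi(\Psi_0(\delta)))$, and
\[
\|x^\delta_{\alpha(\delta)}-\xd\|_p^{\hat p}=O\big(\Phi(\Psi_0(\delta))\big)\qquad\text{as }\delta\to0.
\]
\item[\rm(ii)] If $a\ne\min\{a_1,a_2\}$ or $E=B^a_{q,1}(\Omega)$, then there is $z\in B^s_{p,\infty}(\Omega)$ with $K_z(\eps)\cong\Phi(\eps)$ for all small $\eps$. By Theorem \ref{main}\,{\rm(ii)}, the rate in {\rm(i)} is then optimal.
\item[\rm(iii)] Let $\gamma<1$ and $\nu=0$. Then there are $\xd\in x^*+B^s_{p,\infty}(\Omega)$ and a linear operator $T:L^p(\Omega)\to Y$ with $\|Th\|_Y\cong\|h\|_{E^*}$ for which the following holds. For every small $\delta$ there is $y^\delta$ with $\|y^\delta-T\xd\|_Y\le\delta$ and
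\[
\inf_{\alpha>0}\|x_\alpha^\delta-\xd\|_p^{\hat p}\gtrsim\delta^\gamma.
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem}
\begin{enumerate}
\item[(i)] In the case left out in (ii), we have $\gamma=1$ and $K_z(\eps)\gtrsim\eps$. So the exponent $\gamma$ is always sharp. It is also sharp for $z\in H^s_p(\Omega)$, because it is continuous in $s$ and $B^{s'}_{p,\infty}\subset H^s_p$ for $s'>s$.
\item[(ii)] Let $\Omega$ be a Lipschitz domain, $E=H^a_q(\Omega)$ and $\Psi_0(\delta)=\delta$. Suppose that a Besov ball around $x^*$ containing $\xd$ is known. By the interpolation inequality $\|h\|_p^{s+a}\lesssim\|h\|_{E^*}^s\|h\|_{B^s_{p,\infty}}^a$, every element of this ball with residual at most $\delta$ has error $O(\delta^{s/(s+a)})$. On the other hand, $\gamma/\hat p\le\min\{p/2,2/p\}\,s/(s+a)$. Thus, for $p\ne2$, the method \eqref{Tik} is not order optimal under \eqref{stab} for any $s$ and $a$.
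\item[(iii)] Let $p$ not be an even integer, $a>p-1/p$ and $0\in\Omega$. The proof shows that $K_z(\eps)\cong\eps^{(p+1)/(a+s_0)}$ for $z(\xi)=\xi_1$. So a single sign change of an analytic function already rules out a linear index function.
\end{enumerate}
\end{Remark}

In the proofs we assume $k>\max\{p+1,s,a\}$ and put
\[
b(t):=t^\sigma\log^\nu(e/t),\qquad0<t\le1.
\]

\subsection{Differences of the duality map}

The function $\varphi$ is singular only at $0$. We first estimate the mass of a function near the points where it is small compared with its oscillation.

\begin{Lemma}\label{zeros}
Let $u\in C^1(\R)$ with $u'(\xi)\to0$ as $|\xi|\to\infty$. For $r>0$ let
\[
Z_r:=\Big\{\xi\in\R\ \Big|\ \max_{|y|\le r}|u(\xi+y)-u(\xi)|\ge\tfrac12|u(\xi)|\Big\}.
\]
Then
\[
\int_{Z_r}\max_{|y|\le r}|u(\xi+y)|^p\,d\xi\lesssim r^{p+1}\Var_p(u')^p.
\]
\end{Lemma}

\begin{proof}
For $\lambda\in2^{\mathbb Z}$, let $\mathcal I_\lambda$ be the family of those components of $\{|u'|>\lambda/2\}$ which meet $\{|u'|>\lambda\}$. Each $I\in\mathcal I_\lambda$ is bounded. Consider the open interval from its left endpoint to its first point with $|u'|=\lambda$. On this interval $\lambda/2<|u'|<\lambda$, and the increment of $u'$ over it has modulus $\lambda/2$. These intervals are pairwise disjoint as $I$ and $\lambda$ vary. Therefore
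\begin{equation}\label{cross}
\sum_\lambda(\lambda/2)^p\,\#\mathcal I_\lambda\le\Var_p(u')^p.
\end{equation}

Let $m(\xi):=\max_{|y|\le r}|u'(\xi+y)|$. For $\xi\in Z_r$ we have $|u(\xi)|\le2rm(\xi)$, and so $\max_{|y|\le r}|u(\xi+y)|\le3rm(\xi)$. If moreover $\lambda<m(\xi)\le2\lambda$, then $\xi$ lies within distance $r$ of $I\cap\{|u|\le6r\lambda\}$ for some $I\in\mathcal I_\lambda$. On $I$, the function $u$ is monotone with $|u'|>\lambda/2$, so this set is an interval of length at most $24r$. The set of such $\xi$ thus has measure at most $26r\,\#\mathcal I_\lambda$. The integral is therefore at most $\sum_\lambda26r(6r\lambda)^p\,\#\mathcal I_\lambda$, and \eqref{cross} completes the proof.
\end{proof}

\begin{Proposition}\label{diff}
Let $u\in\bigcap_mW^m_p(\R^n)$ and $|y|\le t$. Put $A:=t^{s_0}\|u\|_{B^{s_0}_{p,1}}$ and $R:=t^k\|u\|_{W^k_p}$.
\begin{enumerate}
\item[\rm(i)] If $p\ge2$, then
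\[
\|\Delta_y^k\varphi(u)\|_q\lesssim A^{p-1}+\|u\|_p^{p-2}R.
\]
If $p$ is an even integer, the term $A^{p-1}$ can be omitted.
\item[\rm(ii)] If $p<2$, then
\[
\int_{\R^n}\Big(|\Delta_y^k\varphi(u)|^q+|u|^{2-p}|\Delta_y^k\varphi(u)|^2\Big)d\xi\lesssim A^p+R^p.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
If $p$ is even, then $\varphi(u)=u^{p-1}$. The claim then follows from the Leibniz rule, H\"older's inequality and $\|u\|_{W^l_p}\lesssim\|u\|_p^{1-l/k}\|u\|_{W^k_p}^{l/k}$.

In general we may assume $|y|=t$. We first work on a line parallel to $y$, and again write $u$ for the restriction. On almost every such line, $u\in\bigcap_mW^m_p(\R)$. Let $r_i:=2^ikt$ for $i\ge0$. The sets $Z_{r_i}$ increase, and they cover $\R$ because $u$ vanishes at infinity. Define
\[
H(\xi):=\begin{cases}\max_{|r|\le r_0}|u(\xi+r)|^{p-1},&\xi\in Z_{r_0},\\ 2^{-ik}|u(\xi)|^{p-1},&\xi\in Z_{r_{i+1}}\setminus Z_{r_i},\end{cases}
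\qquad M(\xi):=\sup_{r>0}\frac1r\int_\xi^{\xi+r}|u^{(k)}|.
\]
We claim that
\begin{equation}\label{point}
|\Delta_t^k\varphi(u)|\lesssim H+U,\qquad U:=|u|^{p-2}\min\{|u|,t^kM\},
\end{equation}
where $U:=0$ at the zeros of $u$.

On $Z_{r_0}$ this is clear. Let $\xi\in Z_{r_{i+1}}\setminus Z_{r_i}$, and write $u_0:=u(\xi)\ne0$ and $M:=M(\xi)$. Then $u(\xi+r)/u_0\in[\frac12,\frac32]$ for $|r|\le r_i$. Put
\[
r_*:=\min\big\{r_i,\ (|u_0|/(4M))^{1/k}\big\}.
\]
If $r_*<kt$, then $|u_0|\lesssim t^kM$, and the trivial bound $|\Delta_t^k\varphi(u)(\xi)|\lesssim|u_0|^{p-1}$ proves \eqref{point}.

Let $r_*\ge kt$, so that $t^kM\le|u_0|$. The Taylor polynomial $P$ of $u(\xi+\cdot)$ of degree $k-1$ satisfies $|u(\xi+r)-P(r)|\le r^kM$ for $r\ge0$. Hence $P/u_0\in[\frac14,\frac74]$ on $[0,r_*]$. On this interval, Markov's inequality gives $|P^{(l)}|\lesssim|u_0|r_*^{-l}$, and the chain rule gives $|(\varphi\circ P)^{(k)}|\lesssim|u_0|^{p-1}r_*^{-k}$. Moreover,
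\[
|\varphi(u(\xi+r))-\varphi(P(r))|\lesssim|u_0|^{p-2}t^kM\qquad\text{for }0\le r\le kt.
\]
Therefore
\[
|\Delta_t^k\varphi(u)(\xi)|\lesssim|u_0|^{p-1}(t/r_*)^k+|u_0|^{p-2}t^kM\lesssim2^{-ik}|u_0|^{p-1}+|u_0|^{p-2}t^kM,
\]
which proves \eqref{point}.

Since $(p-1)q=p$ and $k>p+1$, Lemma \ref{zeros} yields
\[
\int_\R H^q\,d\xi\lesssim\sum_{i\ge0}2^{-ik}r_i^{p+1}\Var_p(u')^p\lesssim t^{p+1}\Var_p(u')^p.
\]
For $p<2$, the same bound holds for $\int_\R|u|^{2-p}H^2d\xi$. We now integrate over all lines. By Lemma \ref{peetre}, these integrals contribute at most $CA^p$. The one-dimensional maximal theorem gives $\|t^kM\|_{L^p(\R^n)}\lesssim R$.

If $p\ge2$, H\"older's inequality shows that $\|U\|_q\le\|u\|_p^{p-2}\|t^kM\|_p$. If $p<2$, then both $q$ and $2$ exceed $p$, so $U^q$ and $|u|^{2-p}U^2$ are bounded by $(t^kM)^p$. This proves (i) and (ii).
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{besov}\,{\rm(i)}]
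We extend $z$ to $\R^n$. Since the integrand of $G$ is nonnegative, it suffices to treat $\Omega=\R^n$ and $E=B^a_{q,1}(\R^n)$.

Let $0<t\le1/2$ and $u:=S_tz$. By \eqref{S1}, the function $u$ stays bounded in $B^s_{p,\infty}$, and
\begin{equation}\label{u1}
\|z-u\|_p+t^k\|u\|_{W^k_p}\lesssim t^s\le b(t).
\end{equation}
If $p$ is not an even integer, \eqref{S2} also gives
\begin{equation}\label{u2}
\|u\|_{B^{s_0}_{p,1}}\lesssim t^{-s_0}b(t)\le r^{-s_0}b(r)\qquad\text{for }0<r\le t.
\end{equation}
Furthermore, $\|\varphi(z)-\varphi(u)\|_q\lesssim\|z-u\|_p^{\min\{1,p-1\}}$. Proposition \ref{diff} therefore implies $\omega_q(\varphi(z),t)\lesssim b(t)^{p-1}+t^s$. This bound is uniform on bounded subsets of $B^s_{p,\infty}$, and it is trivial for $1/2<t\le1$. We may thus apply it with $u$ in place of $z$, which gives
\begin{equation}\label{u3}
\omega_q(\varphi(u),r)\lesssim b(r)^{p-1}+r^s\qquad\text{for }0<r\le1,
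\end{equation}
uniformly in $t$.

For small $\eps$, define $t_1$ and $t_2$ by $t_1^{a+s}=\eps$ and $t_2^ab(t_2)=\eps$. Evaluating the integrals, we find
\begin{equation}\label{Phi}
t_1^{2s}+\eps\int_{t_1}^1r^{s-a}\frac{dr}r\cong\Phi_1(\eps),\qquad
b(t_2)^p+\eps\int_{t_2}^1\frac{b(r)^{p-1}}{r^a}\frac{dr}r\cong\Phi_2(\eps).
\end{equation}

\emph{Case 1: $p<2$.} Take $t:=t_2$ and $w:=S_t\varphi(u)$. Since $q>2$ and $(p-1)(q-2)=2-p$, \eqref{g2} yields
\[
G(u,w)\lesssim\int\Big(|\varphi(u)-w|^q+|u|^{2-p}|\varphi(u)-w|^2\Big)d\xi.
\]
By \eqref{St}, Jensen's inequality, Proposition \ref{diff}\,(ii), \eqref{u1} and \eqref{u2}, this is at most $Cb(t)^p$. Also $\D(u,z)\lesssim t^{sp}$ by \eqref{g4}. Hence $G(z,w)\lesssim b(t)^p$ by \eqref{g3}. In \eqref{u3} the first term dominates. So \eqref{S2} and \eqref{Phi} give $K_z(\eps)\lesssim\Phi_2(\eps)$.

\emph{Case 2: $p$ is an even integer.} Take $t:=t_1$ and $w:=\varphi(u)$. Then $G(z,w)\lesssim t^{2s}$ by \eqref{g4}. We have $\omega_q(w,r)\lesssim r^s$ by \eqref{u3}, and $\omega_q(w,r)\lesssim(r/t)^kt^s$ by Proposition \ref{diff}\,(i). Using the first bound for $r\ge t$ and the second for $r<t$, we obtain $K_z(\eps)\lesssim\Phi_1(\eps)$.

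\emph{Case 3: $p>2$ is not an even integer.} Take $t:=t_1$ and smooth once more on a finer scale: $w:=S_\eta\varphi(u)$ with $\eta:=t^{1+c}$. The number $c>0$ will be chosen independently of $k$. Proposition \ref{diff}\,(i), \eqref{u1} and \eqref{u2} give
\begin{equation}\label{u4}
\omega_q(\varphi(u),r)\lesssim b(r)^{p-1}+(r/t)^kt^s\qquad\text{for }r\le t.
\end{equation}
By \eqref{g3}--\eqref{g5} and \eqref{S1},
\[
G(z,w)\lesssim\|z-u\|_p^2+\|\varphi(u)-w\|_q^q\lesssim t^{2s}+b(\eta)^p+t^{ckq}.
\]
We take $k$ so large that $t^{ckq}\le\eps$. Estimating $\|w\|_E$ by \eqref{S2}, \eqref{u3} and \eqref{u4}, we arrive at
\[
K_z(\eps)\lesssim\Phi_1(\eps)+b(\eta)^p+\eps\int_\eta^1\frac{b(r)^{p-1}}{r^a}\frac{dr}r.
\]
If $s>s_0$, choose $c:=(s-s_0)/(s_0+a)$. Then $\eta=t_2$, and \eqref{Phi} finishes the proof.

If $s\le s_0$, then $\sigma=s$ and $b(\eta)^p\lesssim t^{2s}$. Fix $s'\in(s,(p-1)s)$ with $s'\ne a$, and choose $c$ so small that $(1+c)(s'-a)\ge s-a$. Since $b(r)^{p-1}\lesssim r^{s'}$, the last term is bounded by a multiple of $\eps(1+\eta^{s'-a})\le\eps+t^{2s}\lesssim\Phi_1(\eps)$.
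\end{proof}

\subsection{The lower bound}

A dilation changes only constants. We may therefore assume that $\Omega$ contains three translates $Q_1,Q_2,Q_3$ of $Q:=(-1,1)^n$ whose concentric doubles are disjoint and lie in $\Omega$. On each $Q_j$ we use coordinates $\xi\in Q$.

Choose $0\le\chi_1\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\chi_1(\cdot+i)=1$, and put $\chi(\xi):=\prod_{i=1}^n\chi_1(\xi_i)$. Then
\begin{equation}\label{per}
\int_Q\chi(\xi)f(\xi_1)\,d\xi=\int_0^1f\qquad\text{for every continuous $1$-periodic }f.
\end{equation}
Let
\begin{gather*}
F(r):=1+\sum_{i\ge1}2^{-is}\big(1+\cos(2\pi2^ir)\big),\\
\zeta(r):=\begin{cases}r^{s-1/p}1_{(0,\infty)}(r)&\text{if }\sigma=s,\ \nu=0,\\ r\log(1/|r|)&\text{if }\nu=1,\\ r&\text{if }\sigma<s.\end{cases}
\end{gather*}
The lacunary series $F\ge1$ belongs to the H\"older--Zygmund space $B^s_{\infty,\infty}(\R)$. So does $F^{q-1}$, since smooth functions act on this space by composition \cite{RS}. The function $\zeta$ is locally in $B^s_{p,\infty}$: in the first two cases, $\|\Delta_t^k\zeta\|_{L^p(\R)}=t^s\|\Delta_1^k\zeta\|_{L^p(\R)}<\infty$ for $t>0$. Using cut-off functions, we fix $z\in B^s_{p,\infty}(\Omega)$ such that
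\[
z=F(\xi_1)^{q-1}\ \text{ on }Q_1,\qquad z=\zeta(\xi_1)\ \text{ on }Q_2,\qquad
z=\begin{cases}0,&p\ge2,\\1,&p<2\end{cases}\ \text{ on }Q_3.
\]

\begin{Lemma}\label{test}
Let $b_1(t):=t^s$, $b_2:=b$, $p_1:=2$ and $p_2:=p$. For $j\in\{1,2\}$ and all small $t\in2^{-\mathbb N}$, there is $h_{j,t}\in C_c^\infty(Q_j)$ such that
\begin{gather}
|\la h_{j,t},W\ra|\lesssim b_j(t)\,\omega_q(W,t)\qquad\forall W\in L^q(\R^n),\label{t1}\\
d(h_{j,t})\cong b_j(t)^{p_j},\qquad|d(-h_{j,t})|\lesssim b_j(t)^{p_j}.\label{t2}
\end{gather}
\end{Lemma}

\begin{proof}
For $0<\tau\le1$, let $h_{1,t}:=-\tau t^s\chi(\xi)\cos(2\pi\xi_1/t)$. Since $\varphi(z)=F(\xi_1)$ on $Q_1$, \eqref{per} gives $\la h_{1,t},\varphi(z)\ra=-\tau t^{2s}/2$. Since $z\cong1$ on $Q_1$, \eqref{g1} gives $\D(z\pm h_{1,t},z)\lesssim\tau^2t^{2s}$. By \eqref{id2}, \eqref{t2} holds for a small fixed $\tau$.

For $j=2$, observe that $t^{1/p}\zeta(t\,\cdot)/b(t)$ converges in $L^p(-1,1)$ as $t\to0$. The limit $\zeta_0$ equals $\zeta$ in the first case, and $\zeta_0(r)=r$ in the other two, in which $p$ is not an even integer. In no case is $\varphi(\zeta_0)$ a polynomial on $(-1,1)$. Hence there is $\psi\in C_c^\infty(-1,1)$ with $\int\varphi(\zeta_0)\psi^{(k)}>0$. Put
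\[
g(\xi):=\psi^{(k)}(\xi_1)\prod_{i\ge2}\chi_1(\xi_i),\qquad h_{2,t}(\xi):=-\tau t^{-1/p}b(t)\,g(\xi_1/t,\xi_2,\dots,\xi_n).
\]
A change of variables shows that
\[
\lim_{t\to0}\frac{d(\pm h_{2,t})}{b(t)^p}=\frac1p\int_Q\big(|\zeta_0(\xi_1)|^p-|\zeta_0(\xi_1)\mp\tau g(\xi)|^p\big)d\xi.
\]
For the upper sign and a small fixed $\tau$, this limit is positive by the choice of $\psi$. This proves \eqref{t2}.

In both cases, H\"older's inequality gives $|\la h_{j,t},W\ra|\lesssim b_j(t)\|W\|_q$. Integrating by parts $k$ times in $\xi_1$ gives $|\la h_{j,t},W\ra|\lesssim b_j(t)t^k\|W\|_{W^k_q}$. Now \eqref{t1} follows from \eqref{mod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}\,{\rm(ii)}]
By \eqref{E} and \eqref{t1}, $\|h_{j,t}\|_{E^*}\lesssim t^ab_j(t)$. Hence \eqref{dual}, \eqref{t2} and concavity give
\[
K_z(t^ab_j(t))\gtrsim b_j(t)^{p_j}
\]
for small dyadic $t$, and by monotonicity for all small $t$. If $a>a_j$, this means that $K_z\gtrsim\Phi_j$. If $a<a_j$, then $K_z(\eps)\gtrsim\eps=\Phi_j(\eps)$. If $a=a_j>a_{3-j}$, then $\Phi_j\lesssim\Phi_{3-j}\lesssim K_z$.

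It remains to treat $a=a_j$ for $E=B^a_{q,1}(\Omega)$. Let $w=W|_\Omega$ with $W\in B^a_{q,1}(\R^n)$. If $G(z,w)>\sqrt\eps$, then $G(z,w)\gtrsim\Phi_j(\eps)$. Otherwise, \eqref{id} and Lemma \ref{test} yield
\[
b_j(t)^{p_j}\lesssim\sqrt\eps+b_j(t)\,\omega_q(W,t).
\]
So there are $c,t_0>0$ such that $\omega_q(W,t)\gtrsim b_j(t)^{p_j-1}$ for all dyadic $t\in[\eps^c,t_0]$, provided $\eps$ is small. Summing over these $t$, we obtain
\[
\|W\|_{B^a_{q,1}}\gtrsim\sum_tt^{-a}b_j(t)^{p_j-1}\cong\Phi_j(\eps)/\eps.
\]
Taking the infimum over $W$ gives $K_z\gtrsim\Phi_j$.
\end{proof}

\begin{Remark}
For $z=F(\xi_1)^{q-1}$ and $z=(\xi_1)_+^{s-1/p}$, the function $\varphi(z)$ has $L^q$-smoothness of order exactly $s$ and $(p-1)s$, respectively. Thus, when $F_q^\theta=H^a_q$ and only $z\in B^s_{p,\infty}$ is known, one cannot use \eqref{CYrate} with $\vartheta a>\min\{1,p-1\}s$. This gives the first exponent in \eqref{gain}.
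\end{Remark}

\subsection{A linear operator attaining the rate}

The idea is to renorm $E^*$ so that the cheapest ways of decreasing the penalty carry with them an oscillation of large $L^p$-norm.

\begin{proof}[Proof of Theorem \ref{besov}\,{\rm(iii)}]
\emph{Step 1: the perturbations.} Let $\xd:=x^*+z$ with $z$ as above, and choose $j$ such that $\Phi_j(\eps)=\eps^\gamma$. Put
\[
\eps_m:=2^{-ma}b_j(2^{-m}),\qquad e_m:=\eps_m^{\gamma/\hat p},\qquad\lambda_m:=\lceil(e_m/\eps_m)^{1/a}\rceil.
\]
Then $(\eps_m)$ is a geometric sequence and $b_j(2^{-m})^{p_j}=\eps_m^\gamma$. The integers $\lambda_m$ grow geometrically. We consider $m\ge m_0$, where $m_0$ is so large that they are distinct and that Lemma \ref{test} applies.

On $Q_3$ let $g_m:=\tau e_m\chi(\xi)\cos(2\pi\lambda_m\xi_1)$, with a new small constant $\tau>0$, and put $h_m:=h_{j,2^{-m}}+g_m$. By \eqref{per}, $\la g_m,\varphi(z)\ra=0$. Hence \eqref{id2} and \eqref{g1} give $|d(\pm g_m)|\lesssim\tau^{\hat p}\eps_m^\gamma$. The functional $d$ is additive over disjoint supports. So we can fix $\tau$ and $c_0>0$ such that
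\begin{equation}\label{l1}
d(h_m)\ge c_0\eps_m^\gamma,\qquad|d(\pm h_m)|\lesssim\eps_m^\gamma.
\end{equation}
As in \eqref{t1}, $|\la g_m,W\ra|\lesssim e_m\omega_q(W,1/\lambda_m)$, and here $e_m\cong\eps_m\lambda_m^a$. Together with \eqref{t1}, this yields
\begin{equation}\label{l2}
\|h_m\|_{E^*}\lesssim\eps_m,\qquad\sum_m\eps_m^{-1}|\la h_m,w\ra|\lesssim\|w\|_{B^a_{q,1}(\Omega)}.
\end{equation}
Let $\tilde\chi$ be a test function equal to $1$ on $Q_3$ and to $0$ on $Q_1\cup Q_2$. In the coordinates of $Q_3$, put $f_m:=2(\tau e_m)^{-1}\tilde\chi\cos(2\pi\lambda_m\xi_1)$. By \eqref{per} and the bound $\omega_q(f_m,r)\lesssim e_m^{-1}\min\{1,(\lambda_mr)^k\}$,
\begin{equation}\label{l3}
\la h_l,f_m\ra=\begin{cases}1,&l=m,\\0,&l\ne m,\end{cases}\qquad\|f_m\|_q\lesssim e_m^{-1},\qquad\|f_m\|_E\lesssim\eps_m^{-1}.
\end{equation}

\emph{Step 2: the operator.} For $\Lambda\ge1$, let $Y$ be the space $E^*$ with the norm
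\[
\|h\|_Y:=\inf\Big\{\sum_m|\theta_m|\eps_m+\Lambda\|v\|_{E^*}\ \Big|\ h=\sum_m\theta_mh_m+v\Big\},
\]
where the sums are finite. By \eqref{l2}, $\|h\|_{E^*}\lesssim\|h\|_Y\le\Lambda\|h\|_{E^*}$. Clearly $\|h_m\|_Y\le\eps_m$. Let $T:L^p(\Omega)\to Y$ be the inclusion. We shall fix $\Lambda$ and an integer $N\ge1$ at the end; until then, implicit constants do not depend on them.

\emph{Step 3: the minimizers.} For $\eps_i\le\delta<\eps_{i-1}$, put $y^\delta:=T(\xd+h_i)$. Let $\xd+h$ minimize \eqref{Tik} for some $\alpha>0$. Then $d(h)\ge d(h_i)\ge c_0\eps_i^\gamma$. If $d(h)>c_0\eps_{m_0}^\gamma$, then $\|h\|_p\gtrsim1$ by \eqref{id2}. Otherwise, choose $l$ with $m_0\le l\le i$ and
\[
c_0\eps_{l+1}^\gamma<d(h)\le c_0\eps_l^\gamma\le d(h_l).
\]
Minimality gives $\|h-h_i\|_Y\le\|h_l-h_i\|_Y\le2\eps_l$, so $\|h\|_Y\le3\eps_l$. We can therefore write
\[
h=\sum_m\theta_mh_m+v,\qquad\sum_m|\theta_m|\eps_m+\Lambda\|v\|_{E^*}\le4\eps_l.
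\]
By \eqref{l3}, $\theta_m=\la h-v,f_m\ra$. As $\eps_m/e_m$ decreases geometrically, there is a constant $C_N$ with
\begin{equation}\label{l4}
\sup_{m\ge l-N}|\theta_m|\eps_m\lesssim\eps_l\Big(C_N\frac{\|h\|_p}{e_l}+\frac1\Lambda\Big).
\end{equation}

Now apply part (i) of the theorem for the space $B^a_{q,1}(\Omega)$, with $\eps$ equal to a small fixed multiple of $\eps_l$. This provides $w$ such that
\[
G(z,w)\le\tfrac12c_0\eps_{l+1}^\gamma,\qquad\|w\|_{B^a_{q,1}(\Omega)}\lesssim\eps_l^{\gamma-1}.
\]
By \eqref{id}, $|\la h,w\ra|\gtrsim\eps_l^\gamma$. Applying \eqref{id} to $\pm h_m$ and using \eqref{l1}, we also get $|\la h_m,w\ra|\lesssim\eps_m^\gamma$ for $m\le l$. Since $\gamma<1$, it follows that
\[
\sum_{m<l-N}|\theta_m|\,|\la h_m,w\ra|\lesssim\eps_l\sup_{m<l-N}\eps_m^{\gamma-1}\le2^{-Na(1-\gamma)}\eps_l^\gamma.
\]
The terms with $m\ge l-N$ are estimated by \eqref{l2} and \eqref{l4}, and $|\la v,w\ra|\lesssim\eps_l^\gamma/\Lambda$. Altogether,
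\[
1\lesssim\eps_l^{-\gamma}|\la h,w\ra|\lesssim2^{-Na(1-\gamma)}+\frac1\Lambda+C_N\frac{\|h\|_p}{e_l}.
\]
Fix $N$ and $\Lambda$ so large that the first two terms can be absorbed. This choice does not depend on $\delta$ or $\alpha$. We conclude that $\|h\|_p^{\hat p}\gtrsim\eps_l^\gamma\ge\eps_i^\gamma\cong\delta^\gamma$.
\end{proof}

\section{Parameter identification in elliptic equations with measure data}

We return to the example of \cite[Section 4]{CY}. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^{1,1}$ domain, and let $\kappa\in L^\infty(\Omega)$ be bounded below by a positive constant. For finite signed Borel measures $\mu_\Omega$ and $\mu_\Gamma$, let $S(c)$ denote the weak solution of
\[
-\nabla\cdot(\kappa\nabla u)+cu=\mu_\Omega\ \text{ in }\Omega,\qquad\kappa\,\partial_{\mathbf n}u=\mu_\Gamma\ \text{ on }\partial\Omega.
\]
The coefficient $c^\dagger$ is sought in $D(S):=\{c\mid\|c\|_{\mathfrak p}\le M,\ c\ge\underline c\}$, where $\mathfrak p\ge p>n/2$ and $M,\underline c>0$. Under assumptions which include a positive lower bound for $|S(c^\dagger)|$, the proof of \cite[Theorem 4.6]{CY} establishes
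\begin{equation}\label{ell}
\|c-c^\dagger\|_{H^1_q(\Omega)^*}\lesssim\|S(c)-S(c^\dagger)\|_Y^\varkappa\qquad\forall c\in D(S).
\end{equation}
For suitable $\tau$, one has $\varkappa=1$ for $Y=H^1_\tau(\Omega)$, and $\varkappa=1/2$ for $Y=L^\tau(\Omega)$ under an additional $H^2_\tau$-bound. We take \eqref{ell} as our hypothesis. Theorem \ref{besov}\,(i) with $a=1$ then gives the following result.

\begin{Corollary}
Suppose that \eqref{ell} holds with $0<\varkappa\le1$, and that $c^\dagger-c^*\in B^s_{p,\infty}(\Omega)$ for some $s>0$. Then the minimizers of \eqref{Tik} for $T=S$ and $x^*=c^*$, with the parameter choice in \eqref{rate}, satisfy $\|c^\delta_{\alpha(\delta)}-c^\dagger\|_p^{\hat p}=O(\Phi(\delta^\varkappa))$. In particular, for $0<s<1$,
\[
\|c^\delta_{\alpha(\delta)}-c^\dagger\|_p=O\Big(\delta^{\varkappa\min\{\frac p2,\frac2p\}\frac s{s+1}}\Big)\qquad\text{as }\delta\to0.
\]
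\end{Corollary}

No sign condition on $c^\dagger-c^*$ is needed. For $n=2$, $\varkappa=1$ and $s=1/2$, the exponent is $2/9$ if $p=4/3$ and $1/6$ if $p=4$. In both cases, \eqref{CYrate} yields at most $1/7$ under this regularity.

\section{Conclusion}

A conditional stability estimate in $E^*$ guarantees the rate $K_z(\Psi_0(\delta))^{1/\hat p}$ for Tikhonov regularization with $L^p$-penalties. For non-atomic measures and compact embeddings, no better rate can be guaranteed for any $z\ne0$ (Theorem \ref{main}). On Besov classes, the sharp exponent is given by \eqref{gamma} for all parameters (Theorem \ref{besov}). Its two nontrivial terms come from oscillations of $z$ away from zero and from the behavior of $z$ near its zeros.

Our lower bounds concern the worst case over operators, so a particular operator may admit faster convergence. We have not determined the exact power of the logarithm for $a=\min\{s,(p-1)\sigma\}$ when $E\ne B^a_{q,1}(\Omega)$, nor the best rate for linear operators when $\gamma=1$ or $\nu=1$.

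\end{document}
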